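# Choice, Well Orderings and Skolem Functions in the Class of Countable Graphs

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Lifsches and Shelah determined which trees have a choice function, a well ordering, or Skolem functions definable in monadic second-order logic with parameters. We take up these questions for all countable graphs. A definable well ordering exists exactly when a condition on finite separators holds and the graph has only countably many ends. Under large cardinals, the same graphs are exactly those with a definable choice function and exactly those with definable Skolem functions. Neither of the last two statements is provable in ZFC. In $L$, a graph of degree five has a definable choice function but no definable well ordering. A definably well ordered graph with a thick end has definable Skolem functions if and only if projective uniformization holds.

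## 1. Introduction: The Uniformization Problem for Graphs

**Definition 1.** Throughout, $G=(V,E)$ is a countable connected simple graph. In the *monadic language of graphs*, variables range over subsets of $V\cup E$. There is a constant $\emptyset$, and the atomic formulas are $X\subseteq Y$ and "a vertex in $X$ is an endpoint of an edge in $Y$". *Definable* always means definable with finitely many set parameters $\bar P$.

In a graph of bounded degree, a set of edges can be coded over parameters by a tuple of sets of vertices. For such graphs our results therefore hold in ordinary monadic logic.

**Definition 2.**

(1) A *choice function* on $G$ selects an element of every nonempty subset of $V$. A *well ordering* of $G$ is a well ordering of $V$.

(2) $G$ has *definable Skolem functions* if for every $\varphi(X,Y,\bar P)$ there is $\psi(X,Y,\bar Q)$ which implies $\varphi$ and has exactly one solution $X$ for each $Y$ such that $G\models\exists X\varphi$.

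A definable well ordering gives a definable choice function, and so do definable Skolem functions.

**Definition 3.** *Projective uniformization* says that every projective relation on the reals is uniformized by a projective function. *Projective absoluteness* says that set forcing does not change the truth value of any projective statement with real parameters.

Both follow from a proper class of Woodin cardinals ([MaSt], [Mo], [La]). Projective uniformization also holds in $L$. It fails after the Levy collapse of an inaccessible cardinal over $L$. There a function definable from a real $r$ maps $r$ into $L[r]$, so the relation $x\notin L[y]$ cannot be uniformized.

Rabin asked whether the full binary tree has definable Skolem functions. Gurevich and Shelah [GuSh] showed by forcing that it does not even have a definable choice function, and a proof by pumping was given in [CaLo] and [CLNW]. Lifsches and Shelah then classified all trees. By [LiSh1], a tree with a definable choice function has a definable well ordering, and [LiSh2] determines which of these trees have Skolem functions. Later work on chains and trees includes [RaSho], [MiSk] and [Ra]. For graphs, the closest work is that of Blumensath and Courcelle [BlCo] on linear orderings of finite graphs.

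The negative results for trees use a bound, the same at all nodes, on the number of theories that a subtree can have. In a graph the separators may grow, and there is no such bound. We show that a classification is still possible, and that it depends on set theory.

Call $G$ *tame* if it has countably many ends and is *locally tame* (Definition 2.6). Local tameness is a condition on finite separators that holds in every graph of bounded degree. Call $G$ *very tame* if in addition all its ends are thin.

**Theorem A.** *$G$ has a definable well ordering if and only if it is tame.*

**Theorem B.** *If $G$ is not tame, then it has no definable choice function in each of the following cases:*

*(i) $G$ has only countably many thick ends;*

*(ii) projective absoluteness holds;*

*(iii) the universe is obtained by Levy collapsing a Mahlo cardinal to $\omega_1$.*

**Theorem C.** *There is a recursive graph $\Delta$ of maximum degree five which is not tame, and which has a definable choice function if $V=L$.*

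**Theorem D.** *A tame graph has definable Skolem functions if and only if it is very tame or projective uniformization holds.*

So under large cardinals the three properties coincide for all countable graphs. For the single graph $\Delta$, the analogue of the Gurevich–Shelah theorem is independent of ZFC, provided a Mahlo cardinal is consistent. Trees occur here as graphs, so the results of [LiSh1] and [LiSh2] on transfinite branches are not covered.

Several ideas are borrowed. The composition method is from [Sh], and ordering a graph along a normal spanning tree is from [BlCo]. The negative half of 4.3 is close to an argument in [CLNW]. The sets in §5 restart when a prescribed path is left, as do those of [CaLo]. The flows of §6 were suggested by the consistent markings of [BiSk]. The outline of §7 follows [LiSh2], and its treatment of thin ends adapts the uniformization of $(\omega,<)$ ([Si], [LiSh2]).

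## 2. Tame Graphs

**Definition 2.1.** A *ray* is a one-way infinite path. Two rays belong to the same *end* if no finite set of vertices separates their tails. An end is *thick* if it contains infinitely many disjoint rays, and *thin* otherwise.

**Fact 2.2** ([Di], §8.2). *$G$ has a normal spanning tree $T$, that is, a rooted spanning tree in whose order the endpoints of every edge of $G$ are comparable. Every end contains exactly one branch of $T$, where a branch is a ray of $T$ starting at the root.*

We fix $T$ and identify ends with branches. The tree order is definable from the root and the edge set of $T$. Put $\lceil v\rceil=\{x:x\le v\}$ and $T_v=\{x:x\ge v\}$. If $u$ is a child of $v$, then $T_u$ is a component of $G-\lceil v\rceil$.

A vertex that lies on uncountably many branches has three pairwise incomparable vertices of the same kind above it. So if $G$ has uncountably many ends, there are vertices $t_s,x_s$ for $s\in 2^{<\omega}$ such that

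$$t_{s0},\ t_{s1},\ x_s\ \text{ are pairwise incomparable and lie above } t_s. \tag{$\dagger$}$$

We write $[s]$ for the set of extensions of $s$ in $2^{<\omega}$.

**Definition 2.3.** Let $\beta$ be a branch and $S\subseteq V$ finite.

(1) $C(S)=C_\beta(S)$ is the component of $G-S$ that contains a tail of $\beta$.

(2) $S$ is *tight* for $\beta$ if $|Z|\ge|S|$ for every finite $Z$ with $C(Z)\cap S=\emptyset$.

(3) A *linkage* from $S$ to $D\subseteq V$ is a family of $|S|$ disjoint paths from $S$ to $D$, with no inner vertices in $S\cup D$. If there is one, $S$ is *linked* to $D$.

Note that $C(S)\supseteq T_b$ for all sufficiently high $b\in\beta$. If $a\in\beta$ and $C(S)\cap\lceil a\rceil=\emptyset$, then $C(S)\subseteq T_a$.

**Lemma 2.4.** *Fix a branch $\beta$.*

*(1) For every finite $F$ there is a tight $S$ with $C(S)\cap F=\emptyset$. Every vertex of a tight set $S$ has a neighbour in $C(S)$.*

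*(2) $S$ is tight if and only if it is linked to $T_b$ for every $b\in\beta$. A tight $S$ is linked to every $D$ that meets all the sets $C(Z)$, and to every finite $D$ with $C(D)\cap S=\emptyset$.*

*(3) Let $S_0,S_1,\dots$ be tight with $C(S_{j+1})\cap S_j=\emptyset$, and choose a linkage from $S_j$ to $S_{j+1}$ for each $j$. Their union consists of disjoint paths, finite or infinite, each meeting each $S_j$ at most once. If $|S_j|=k$ for all $j$, there are $k$ paths and each meets every $S_j$.*

*(4) $\beta$ is thin if and only if the sizes of its tight sets are bounded.*

**Proof.** This is standard; see the appendix. ♡

**Theorem 2.5** (Halin [Ha]; see [Di], §8.2). *For every thick end, $G$ contains a subdivision of the hexagonal half-grid whose rays belong to that end.*

Hence the grid $\omega\times\omega$ is then a minor of $G$ with finite branch sets, and each $C(Z)$ contains all but finitely many of these sets.

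**Definition 2.6.** For a finite $S\subseteq V$ and a component $C$ of $G-S$, let $\hat C$ be the graph with vertex set $C\cup S$ whose edges are the edges of $G$ with an endpoint in $C$.

(1) $G$ is *locally tame* if there are $n$ and $\bar P$ with the following property. For every finite $S$ and any distinct components $C,C'$ of $G-S$, some formula of quantifier depth at most $n$, with parameters $\bar P$ and the vertices of $S$, distinguishes $\hat C$ from $\hat C'$.

(2) $G$ is *tame* if it is locally tame and has only countably many ends.

(3) $G$ is *very tame* if it is tame and all its ends are thin.

A graph of bounded degree is locally tame. Colour it with finitely many colours so that vertices at distance at most two get different colours. A component of $G-S$ is then identified by a vertex of $S$ and the colour of one of its neighbours. A tree is locally tame only if its degrees are bounded.

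## 3. Composition Theorems

**Definition 3.1.** A *piece* is a graph $H$ with a finite sequence of its vertices, called the *boundary*. We write $X\subseteq H$ for sets of vertices and edges of $H$.

The theory $\mathrm{Th}^0(H;\bar P)$ is the set of true atomic formulas whose arguments are $\emptyset$, the sets $P_i\cap H$ and the singletons of boundary vertices. Further,
$$\mathrm{Th}^{n+1}(H;\bar P)=\{\mathrm{Th}^n(H;\bar P,X):X\subseteq H\}.$$

For $v\in V$, the piece $H_v$ has vertex set $T_v\cup\lceil v\rceil$, all edges with an endpoint in $T_v$, and boundary $\lceil v\rceil\setminus\{v\}$ in increasing order.

An $n$-theory decides all formulas of depth at most $n$. Once $n$, the number of parameters and the length of the boundary are fixed, there are finitely many $n$-theories. Whenever we bound the depth of a formula by $n$ we take $n\ge3$, so that an $n$-theory tells whether a parameter is a single vertex.

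**Theorem 3.2 (composition theorem for pieces).** *Let $H$ be the union of edge-disjoint graphs $H_*$ and $H_i$ $(i\in I)$. Suppose each $H_i$ is a piece whose boundary includes all the vertices it shares with the other parts or with the boundary of $H$. Replace each $(H_i;\bar P)$ by a piece with parameters that has the same $n$-theory, glued in the same way. Then $\mathrm{Th}^n(H;\bar P)$ is unchanged.*

**Proof.** By induction on $n$. An inclusion holds if and only if it holds in all parts, and an incidence holds if and only if it holds in some part. For the inductive step, take a set $X$ in one of the two unions. Match it in each replaced part by a set with the same $(n-1)$-theory. The matching sets agree with $X$ on the boundaries, so they fit together. ♡

The boundaries that occur below have unbounded length, so their theories cannot be recorded by finitely many parameters. They can still be compared.

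**Lemma 3.3.** *Fix $n$ and the number of parameters. The $n$-theories with a given boundary length can be linearly ordered so that the following holds. Let $H,H'$ be pieces in $G$ whose boundaries are definably indexed by one or two copies of a definably ordered finite set. Then $\mathrm{Th}^n(H;\bar P)<\mathrm{Th}^n(H';\bar P')$ is expressed by a formula that does not depend on the size of that set.*

**Proof.** For $n=0$, list the atomic formulas by their form, and then lexicographically by the at most two boundary indices they mention. Order the theories by the first formula on which they differ.

For $n+1$, order sets of $n$-theories by the least element of their symmetric difference. The inequality then says that some $X'\subseteq H'$ has an $n$-theory not realized in $H$, while every smaller $n$-theory realized in $H$ is realized in $H'$. This is expressible by the induction hypothesis. ♡

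**Fact 3.4.** *(1) For fixed $n$, the relation $\mathrm{Th}^n(H;\bar P)=t$ on countable pieces is projective.*

*(2) A grid minor as in 2.5 can be described by a tuple of sets, a* grid code*. Being a grid code is expressible. A grid code yields a set $N\subseteq V$ with a definable copy of second-order arithmetic on it.*

**Proof.** (1) follows by induction on $n$.

For (2), record spanning trees and representatives of the branch sets, the horizontal and vertical edges, and both coordinates modulo $3$. The grid with its two successor functions is characterized by a monadic sentence. Let $N$ be the set of representatives of the first row. By means of the diagonal, subsets of the grid code all binary relations on $N$. Addition and multiplication are definable from quantification over binary relations. ♡

## 4. Well Orderings of Graphs

**Proposition 4.1.** *The following are equivalent:*

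*1. $G$ has a definable choice function on two-element sets.*

*2. $G$ is locally tame.*

*3. $G$ has a definable linear ordering.*

*If they hold, $T$ is finitely branching and the children of each vertex are ordered by one formula.*

**Proof.** $(1)\Rightarrow(2)$. Let $\varphi(X,x,\bar P)$, of depth at most $n$, choose from pairs. Suppose that distinct components $C,C'$ of $G-S$ have the same $(n+1)$-theory with boundary $S$. Take $x\in C$. There is $x'\in C'$ with $\mathrm{Th}^n(\hat C;\bar P,\{x\})=\mathrm{Th}^n(\hat C';\bar P,\{x'\})$. Exchanging the two pieces, we see from 3.2 that $\varphi$ chooses $x$ from $\{x,x'\}$ if and only if it chooses $x'$. This is impossible.

$(2)\Rightarrow(3)$. For the children $u$ of a vertex $v$, the pieces $H_u$ have distinct $n$-theories over their common boundary $\lceil v\rceil$. So there are finitely many children, and 3.3 orders them. Now order $T$ lexicographically, with each vertex preceding its descendants.

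$(3)\Rightarrow(1)$ is clear. ♡

**Definition 4.2.** Let $G$ be tame, and list its branches as $\beta_0,\beta_1,\dots$. The *stalks* are the rays $\beta_j\setminus\bigcup_{i<j}\beta_i$ and the singletons of the vertices that lie on no branch. A stalk $A'$ *hangs from* $A$ if the parent of its least vertex is in $A$.

The stalks partition $V$ and are definable from the set of their edges. Every branch has a tail in a stalk. Hence there is no infinite sequence of stalks in which each hangs from the preceding one.

**Theorem 4.3.** *$G$ has a definable well ordering if and only if it is tame.*

**Proof.** Let $G$ be tame. Order the children of each vertex as in 4.1, except that a child in the same stalk as its parent is put last. Let $\prec$ be the resulting lexicographic order.

Suppose $y_0\succ y_1\succ\cdots$. By König's lemma there is a branch $\beta$ such that $T_b$ contains infinitely many $y_i$ for every $b\in\beta$. Take $b$ in the last stalk of $\beta$ and $y_i\in T_b$. Take $b'\in\beta$ above $b$ with $y_i\notin T_{b'}$. From $b$ on, $\beta$ always moves to the last child, so $y_i$ precedes all of $T_{b'}$. But $T_{b'}$ contains some $y_j$ with $j>i$, a contradiction.

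Conversely, let a formula of depth at most $n$ with parameters $\bar P$ define a well ordering $\prec$. By 4.1, $G$ is locally tame. Suppose it has uncountably many ends, and take $t_s,x_s$ as in $(\dagger)$. Call $D\subseteq2^{<\omega}$ *somewhere dense* if, for some $s$, every extension of $s$ has an extension in $D$. If such a set is split into finitely many classes, one class is somewhere dense.

Given $D$ and $s$ as above, split $D\cap[si]$, for $i=0,1$, according to $\mathrm{Th}^n(H_{t_{si}};\bar P,\{x_u\})$. Let $D_i$ be a somewhere dense class. By 3.2, the truth value of $x_u\prec x_{u'}$ is constant for $u\in D_0$ and $u'\in D_1$. So there are $w\in D$ and a somewhere dense $D'\subseteq D$ with $x_u\prec x_w$ for all $u\in D'$. Repeating the argument with $D'$ gives an infinite descending sequence. ♡

## 5. Graphs with Uncountably Many Ends

**Theorem 5.1.** *If $G$ has uncountably many thin ends, then it has no definable choice function.*

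**Proof.** By 2.4(4) there is $k$ such that the set $\Omega$ of branches whose tight sets have size at most $k$ is uncountable. Discard countably many branches, so that every vertex on a member of $\Omega$ lies on uncountably many members of $\Omega$.

We define $C_s$, $S_s$ and $y_s$ for $s\in2^{<\omega}$, starting with $C_\emptyset=V$ and $S_\emptyset=\emptyset$. The set $C_s$ will contain $T_b$ for some $b$ on a member of $\Omega$. In $T_b$ choose pairwise incomparable vertices $a_0,a_1,y_s$ of height greater than $|s|$, with $a_i\in\beta_i\in\Omega$. Let $S_{si}$ be tight for $\beta_i$ and such that $C_{si}:=C_{\beta_i}(S_{si})$ misses $\lceil a_i\rceil$.

Let $K_s$ be the following piece. Its vertex set is $(C_s\cup S_s)\setminus(C_{s0}\cup C_{s1})$. Its edges are those with an endpoint in $C_s$ and none in $C_{s0}\cup C_{s1}$. Its boundary lists $S_s,S_{s0},S_{s1}$. No vertex lies in infinitely many $C_s$, so $G$ is obtained by gluing each $K_s$ to $K_{si}$ along $S_{si}$. The vertex $y_s$ lies in $K_s$ only.

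The boundaries have length at most $3k$, so $s\mapsto\mathrm{Th}^n(K_s;\bar Z)$ is a labelling of the binary tree by finitely many labels. Each formula $\psi(\bar Z)$ of depth at most $n$ is equivalent to a monadic property of this labelling. This is clear for atomic formulas. An existential quantifier is translated by guessing a member of each label, so that the guesses at adjacent nodes agree on their common boundary.

For subsets of $\{y_s:s\in2^{<\omega}\}$, the label at $s$ is determined by $s$ and by which of the sets contain $y_s$. So a definable choice function on $G$ gives one on the binary tree, with parameters. This contradicts [GuSh]; for the version with parameters see [LiSh1]. ♡

For the rest of this section, $G$ has uncountably many ends, and $\varphi(X,x,\bar P)$ is a formula of depth at most $n$ that defines a choice function. Take $t_s,x_s$ as in $(\dagger)$. Identifying $u$ with $x_u$, we get a choice function $c$ on $2^{<\omega}$. Put
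$$\tau_s(X)=\mathrm{Th}^{n+1}(H_{t_s};\bar P,\{x_u:u\in X\}).$$
This depends only on $X\cap[s]$. For each $s$ it takes finitely many values, but their number may grow with $s$.

**Fact 5.2.** *Let $A\subseteq 2^{<\omega}$ be an antichain, and write $[A]=\bigcup_{a\in A}[a]$.*

*(a) If $A\subseteq[s]$ and $X\cap[s]\subseteq[A]$, then $\tau_s(X)$ is determined by $\langle\tau_a(X):a\in A\rangle$.*

*(b) Suppose $X,X'$ agree outside $[A]$ and $\tau_a(X)=\tau_a(X')$ for all $a\in A$. If $a\in A$ and $c(X)\in[a]$, then $c(X')\in[a]$.*

*(c) For a fixed $Z\subseteq[s]$, only finitely many elements of $Z$ have the form $c(Y\cup Z)$ with $Y\cap[s]=\emptyset$.*

**Proof.** All three follow from 3.2, and (a) is immediate.

For (b), let $c(X)=u$. There is $u'\in X'\cap[a]$ such that $(X,u)$ and $(X',u')$ have the same $n$-theory on $H_{t_a}$. The other pieces indexed by $A$ contain neither $x_u$ nor $x_{u'}$. Hence $c(X')=u'$.

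For (c), whether $c(Y\cup Z)=u$, for $u\in Z$, depends on $Y$ only through the $n$-theory of the piece complementary to $H_{t_s}$. ♡

**Definition 5.3.** A *system* is a sequence $\mathcal S=\langle\mathcal S_s:s\in2^{<\omega}\rangle$, where $\mathcal S_s$ is a nonempty set of values that $\tau_s$ takes on nonempty subsets of $[s]$. Write $\Pi\mathcal S$ for the product of the $\mathcal S_s$.

For $e\in\Pi\mathcal S$ and a nonempty antichain $A\subseteq[s]$, let $A*_se$ be the common value of $\tau_s(X)$ for the sets $X\subseteq[A]$ with $\tau_a(X)=e_a$ for all $a\in A$. The system is *closed* if always $A*_se\in\mathcal S_s$.

**Claim 5.4.** *There is a closed system $\mathcal S$ such that, for every $f\in\Pi\mathcal S$, every member of $\mathcal S_s$ has the form $A*_sf$.*

**Proof.** The largest system is closed. Since the sets $\mathcal S_s$ are finite, the intersection of a chain of closed systems is a closed system. So there is a minimal closed system $\mathcal S$.

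Given $f\in\Pi\mathcal S$, let $\mathcal S'_s\subseteq\mathcal S_s$ be the set of all values $A*_sf$. If $e_a=A_a*_af$ for $a\in A$, then $A*_se=(\bigcup_{a\in A}A_a)*_sf$. So $\mathcal S'$ is closed, and therefore $\mathcal S'=\mathcal S$. ♡

Fix such an $\mathcal S$. Fix also $d\in\Pi\mathcal S$ and nonempty sets $Y_s\subseteq[s]$ with $\tau_s(Y_s)=d_s$.

**Definition 5.5.** A *block* at $s$ is a pair $(R,Q)$ of disjoint sets such that $R\cup Q$ is an antichain in $[s]$, $s\notin R$ and $Q\neq\emptyset$. Let $e,f\in\Pi\mathcal S$.

(1) A set $X\subseteq 2^{<\omega}$ *fills* the block with $(e,f)$ if $X\cap[s]\subseteq[R\cup Q]$, and $\tau_a(X)=e_a$ for $a\in R$, and $\tau_a(X)=f_a$ for $a\in Q$.

(2) The block is a *trap* for $(e,f)$ if $c(X)\notin[Q]$ for every $X$ that fills it with $(e,f)$.

**Claim 5.6.** *For all $s$ and all $e,f\in\Pi\mathcal S$ there is a trap for $(e,f)$ at $s$.*

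**Proof.** Take $Z\subseteq\bigcup_j[s0^j1]$ with $\tau_{s0^j1}(Z)=e_{s0^j1}$ for all $j$. By 5.2(c) there is $m\ge1$ such that $c(Y\cup Z)\notin[s0^m]$ whenever $Y\cap[s]=\emptyset$.

As $\mathcal S$ is closed, $\tau_{s0^m}(Z)\in\mathcal S_{s0^m}$. By 5.4 this value equals $Q*_{s0^m}f$ for some antichain $Q$. Let $R=\{s0^j1:j<m\}$.

If $X$ fills $(R,Q)$ with $(e,f)$, apply 5.2(b) to the sets $X$ and $(X\setminus[s])\cup Z$ and the antichain $R\cup\{s0^m\}$. It gives $c(X)\notin[s0^m]$. ♡

**Claim 5.7.** *For every finite $F\subseteq\Pi\mathcal S$ there are blocks $(R^F_s,Q^F_s)$, one at each $s$, which are traps for $(e,d)$ for all $e\in F$ simultaneously.*

**Proof.** For $F=\emptyset$ take $(\emptyset,\{s\})$. Suppose that blocks $(R_s,Q_s)$ serve for $F$, and let $e$ be a further element. Let $f_s$ be the value of $\tau_s$ on the sets that fill $(R_s,Q_s)$ with $(e,d)$. Then $f\in\Pi\mathcal S$ by closure. Let $(R'_s,Q'_s)$ be a trap for $(e,f)$, and form the block
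$$\Bigl(R'_s\cup\bigcup_{a\in Q'_s}R_a,\ \ \bigcup_{a\in Q'_s}Q_a\Bigr).$$

A set that fills this block with $(e,d)$ fills $(R'_s,Q'_s)$ with $(e,f)$. A set that fills it with $(e',d)$, where $e'\in F$, fills each $(R_a,Q_a)$, $a\in Q'_s$, with $(e',d)$. In either case the chosen element does not extend a member of $\bigcup_{a\in Q'_s}Q_a$. ♡

We shall build a set by placing a block at the root, a new block at each node of its $R$-part, and so on. The blocks must be traps for the very theories which the resulting set turns out to have. Forcing resolves this circularity.

Let $I$ be the set of finite subsets of $\Pi\mathcal S$. Let $\mathcal U$ be an ultrafilter on $I$ that contains $\{F:e\in F\}$ for every $e\in\Pi\mathcal S$. A condition of the forcing $\mathbb P$ is a tree $p\subseteq I^{<\omega}$ with a stem, such that from the stem on every node has $\mathcal U$-many immediate successors. Conditions are ordered by inclusion. A generic filter gives a sequence $\langle F_j:j<\omega\rangle$. The following property is well known (compare [Lo]).

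**Lemma 5.8.** *Any finitely many sentences of the forcing language are decided by a condition with empty stem.*

**Proof.** Conditions with empty stem are closed under finite intersections, so consider one sentence $\theta$. Call $\sigma\in I^{<\omega}$ *positive* if some condition with stem $\sigma$ forces $\theta$. If $\mathcal U$-many immediate successors of $\sigma$ are positive, the union of their witnesses shows that $\sigma$ is positive.

So if the empty sequence is not positive, the sequences with no positive initial segment form a condition. No extension of this condition forces $\theta$, and hence it forces $\neg\theta$. ♡

**Theorem 5.9.** *Assume projective absoluteness, or assume that the universe is obtained by Levy collapsing a Mahlo cardinal to $\omega_1$. Then no graph with uncountably many ends has a definable choice function.*

**Proof.** Suppose otherwise, and keep the notation above. Assume first projective absoluteness. By 3.4(1) the following statements are projective, so they remain true after forcing with $\mathbb P$:

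- $\varphi$ defines a choice function;
- $\tau_s(Y_s)=d_s$;
- $\mathcal S$ is closed;
- the block $(R^F_s,Q^F_s)$ is a trap for $(e,d)$, for given $F$, $s$ and $e\in F$.

In the extension, let $(R_s,Q_s)$ be the block at $s$ given by 5.7 for the set $F_{|s|}$. Call $a$ *reachable* from $s$ if it is obtained from $s$ by finitely many steps, possibly none, each leading from a node $b$ to a member of $R_b$. Let $Q^*_s$ be the union of the sets $Q_a$ with $a$ reachable from $s$. This is a nonempty antichain in $[s]$. Put
$$X_s=\bigcup_{q\in Q^*_s}Y_q,\qquad\text{so that}\qquad X_s=\bigcup_{q\in Q_s}Y_q\ \cup\bigcup_{a\in R_s}X_a .$$
Then $\tau_s(X_s)=Q^*_s*_sd\in\mathcal S_s$.

The set $X_s$ depends only on the $F_j$ with $j\ge|s|$. The forcing restricted to any given stem is isomorphic to $\mathbb P$, by deleting the stem. So for each $j$, Lemma 5.8 gives a condition $p_j$ with empty stem and values $e_s\in\mathcal S_s$, for $|s|=j$, with the following property. For every $\sigma$ of length $j$, the condition $\sigma^\frown p_j$ forces $\tau_s(X_s)=e_s$ for all $s$ of length $j$.

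The sequence $e=\langle e_s\rangle$ belongs to $\Pi\mathcal S$ and lies in the ground model. Let $p$ consist of the sequences $\langle F_0,\dots,F_{m-1}\rangle$ such that, for every $j<m$,
$$e\in F_j\quad\text{and}\quad\langle F_j,\dots,F_{m-1}\rangle\in p_j .$$
At each node of $p$ the successors are given by a finite intersection of members of $\mathcal U$, so $p$ is a condition. It forces that $\tau_s(X_s)=e_s$ for all $s$, and that every block $(R_s,Q_s)$ is a trap for $(e,d)$.

Force below $p$, and let $X=X_\emptyset$. If $a$ is reachable from the root, then $X\cap[a]=X_a$. So $X$ fills $(R_a,Q_a)$ with $(e,d)$, and $c(X)\notin[Q_a]$. But $X$ is nonempty, and each of its elements lies in one of these sets $[Q_a]$. This is a contradiction.

Now let the universe be $M[K]$, where $K$ is generic over $M$ for $\mathrm{Col}(\omega,{<}\kappa)$ and $\kappa$ is Mahlo in $M$. Choose $\alpha<\kappa$, inaccessible in $M$, such that $M_\alpha\prec M_\kappa$ and the graph and all parameters lie in $W=M[K\restriction\alpha]$. Every real of $W$ appears at a stage below $\alpha$. By elementarity and the homogeneity of the collapse, $W$ and $M[K]$ therefore agree on projective statements with parameters in $W$.

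Carry out the construction of $\mathcal S$, the blocks and $\mathbb P$ in $W$. The four statements listed above hold in $M[K]$. That model contains $W$-generic sequences $\bar F$ below every condition, and it is a Levy collapse extension of $W[\bar F]$ for each of them [So]. By homogeneity, the value of $\tau_s(X_s)$ in $M[K]$ is the value forced by the collapse over $W[\bar F]$. Apply 5.8 to these forced values. The preceding argument then gives a contradiction in $M[K]$. ♡

Proposition 4.1 and Theorems 5.1 and 5.9 prove Theorem B.

## 6. A Choice Function in $L$

**Definition 6.1.** The vertices of $\Delta$ are the pairs $(s,j)$ with $s\in2^{<\omega}$ and $j\le|s|$. There is an edge from $(s,j)$ to $(s,j+1)$ if $j<|s|$, and there are edges from $(s,j)$ to $(s0,j)$ and $(s1,j)$. The *row* of $s$ is the set of vertices with first coordinate $s$.

The maximum degree of $\Delta$ is five. Distinct branches of $2^{<\omega}$ give distinct ends. So $\Delta$ is not tame, and by 4.3 it has no definable well ordering.

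**Definition 6.2.** A *bush* is a nonempty subtree $B\subseteq2^{<\omega}$ in which every node has zero or two children and every node extends to a leaf.

(1) A *flow* on $B$ is a function $h:B\to\mathbb Z_2$ that vanishes at the leaves and satisfies $h(s)=h(s0)+h(s1)$ at all other nodes.

(2) The *trace* of $h$ on an infinite branch $\pi\in2^\omega$ of $B$ is $h^\pi=\langle h(\pi\restriction m):m<\omega\rangle$.

(3) $h$ is *terminating* if there is no infinite branch $\pi$ of $B$ such that $h^\pi$ is eventually equal to $\pi$.

(4) Flows $h,h'$ on bushes $B,B'$ *clash* if on some common infinite branch $\pi$ the traces $h^\pi$ and $h'^\pi$ differ at all but finitely many places.

A terminating flow selects a leaf: start at the root and keep moving from $s$ to $s^\frown h(s)$. Two distinct flows on the same bush always clash. Indeed, their sum is a nonzero flow, and in a flow every node of value $1$ has exactly one child of value $1$.

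**Lemma 6.3.** *Let $h_i$ be countably many terminating flows on bushes $B_i$, no two of which clash. Then every bush $B$ carries a terminating flow that clashes with no $h_i$.*

**Proof.** Both requirements concern tails of branches, so they make sense for flows on $B\cap[s]$. Call such a flow *good* if it meets them. Let $D$ be the set of $s\in B$ for which there is no good flow on $B\cap[s]$, and suppose $D\neq\emptyset$.

The set $D$ is closed under initial segments and contains no leaf. Every node of $D$ has a child in $D$, since good flows above the two children can be combined. A *fork* is a node with both children in $D$. An *exit* is a node outside $D$ whose parent is in $D$. For each exit $u$ fix a good flow on $B\cap[u]$, and let $b(u)$ be its value at $u$.

For $w\in D$, let $\Phi_w$ be the set of functions on $D\cap[w]$ that satisfy the flow equations when the exits are given the values $b$. A member of $\Phi_w$, together with the fixed flows, is a flow on $B\cap[w]$. So it violates a requirement along some branch of $D$.

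Since every node of $D$ has a child in $D$, any solution of the equations up to a given level extends to a member of $\Phi_w$. In particular, at a fork we may add $1$ to the values of both children and then extend anew. We also have:

$(*)$ There are no $w\in D$ and $i$ such that $D\cap[w]$ and all exits above $w$ lie in $B_i$, and $h_i=b$ on these exits.

Otherwise the restriction of $h_i$ would be a member of $\Phi_w$ that violates no requirement.

*Case 1: for some $w\in D$ there is no fork in $[w]$.* Then $D\cap[w]$ is a tail of one branch $\pi$, and $\Phi_w$ has two members, which are complementary. Suppose one of them clashes with $h_i$ along $\pi$. Then the other agrees with $h_i$ on a tail of $\pi$. By the flow equations $h_i=b$ on the exits from that tail, contrary to $(*)$. So neither member clashes. At most one of them has a trace eventually equal to $\pi$, and the other violates nothing. This is a contradiction.

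*Case 2: every node of $D$ extends to a fork.* The nonempty compact space $\Phi_\emptyset$ is covered by the following countably many closed sets, where $v\in D$:

- $\Gamma_{v,i}$, the set of $h$ such that $h+h_i=1$ along some infinite path in $D\cap B_i$ starting at $v$;
- $\Gamma_v$, the set of $h$ such that the path which starts at $v$ and moves from $s$ to $s^\frown h(s)$ stays in $D$.

By the Baire category theorem, one of them contains a nonempty set $U$ obtained by fixing the values up to some level $m\ge|v|$.

Suppose $U\subseteq\Gamma_{v,i}$. The path witnessing $h\in\Gamma_{v,i}$ is unique, and its node $w$ at level $m$ is the same for all $h\in U$. We show by induction that every $y\in D\cap[w]$ lies on the path of some $h\in U$.

Given $y$ and $h$, the path continues in $B_i$, so both children of $y$ are in $B_i$. The sum $h+h_i$ equals $1$ at exactly one of them. If one child is an exit $u$, the path goes to the other child, so $b(u)=h_i(u)$. If $y$ is a fork, adding $1$ at both children keeps us in $U$ and sends the path to the other child. This completes the induction, and what it has shown contradicts $(*)$.

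Suppose $U\subseteq\Gamma_v$, and take $h\in U$. Its path passes through a fork of level at least $m$, and from there to a node $y_0$. Since $y_0$ extends to a leaf, there is a shortest upward path $y_0,\dots,y_r$ ending at an exit. The parents of $y_0,\dots,y_{r-1}$ are all forks. So we can choose the values at $y_0,\dots,y_{r-1}$ one after another, staying in $U$, in such a way that the path is led to $y_r$. This is again a contradiction. ♡

**Proposition 6.4.** *Suppose the reals have a projective well ordering of type $\omega_1$. Then there is a projective $W\subseteq2^\omega\times2^\omega$ with the following property. Every bush $B$ has exactly one flow $h$ such that $(\pi,h^\pi)\notin W$ for all its infinite branches $\pi$, and this flow is terminating.*

**Proof.** By recursion along the well ordering, let $h_B$ be the least terminating flow on $B$ that clashes with no $h_{B'}$ for earlier $B'$. It exists by 6.3. Each initial segment of the recursion is countable and so is coded by a real. Hence the map $B\mapsto h_B$ is projective.

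Put $(\pi,a)\in W$ if there is a bush $B$ with branch $\pi$ such that $a$ differs from $h_B^\pi$ at all but finitely many places. No two chosen flows clash, so $h_B$ avoids $W$. Every other flow on $B$ clashes with $h_B$, and so does not avoid $W$. ♡

**Theorem 6.5.** *If the reals have a projective well ordering of type $\omega_1$, in particular if $V=L$, then $\Delta$ has a definable choice function.*

**Proof.** Use as parameters the set of vertices $(s,0)$, the residues of $|s|$ and $j$ modulo $3$, and the last digit of $s$. These define the rows, the columns and a copy of $2^{<\omega}$.

The rows along an infinite branch $\rho$ of $2^{<\omega}$ form a triangle $\{(i,j):j\le i\}$. The point $(i,j)$ is tied to $(i,0)$ by its row, and to $(j,0)$ through the diagonal point $(j,j)$. So pairs of subsets of the triangle code all binary relations on the nodes of $\rho$. Consequently every projective property of $\rho$ and of subsets of $\rho$ is expressible, uniformly in $\rho$. A real parameter $r$ is supplied by the set $\{(s,0):|s|\in r\}$.

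Let $X$ be a nonempty set of vertices. Let $X'$ be the set of minimal $s$ whose rows meet $X$, and let $J$ be the tree of initial segments of members of $X'$. The nodes with two children in $J$, together with $X'$, form a definable copy of a bush $B$ whose leaves are the members of $X'$. The infinite branches of $B$ correspond to the infinite branches of $J$.

A flow $h$ on this copy is a set of nodes. For an infinite branch $\rho$ of $J$, the pair $(\pi,h^\pi)$ is obtained by listing the directions of $\rho$ and the values of $h$ at the splitting nodes of $J$ on $\rho$. So "$(\pi,h^\pi)\notin W$" is expressible in the triangle over $\rho$.

By 6.4 a formula therefore defines the flow $h_B$, and with it the leaf $s\in X'$ that $h_B$ selects. Choose the vertex $(s,j)\in X$ with least $j$. ♡

This proves Theorem C.

## 7. Very Tame Graphs

In this section $G$ is tame. Fix its stalks and a definable well ordering of $V$. This induces definable well orderings of $V\cup E$ and of the finite subsets of $V\cup E$, and it makes finiteness expressible.

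Fix $\varphi(X,Y,\bar P)$ of depth at most $n$, and a set $Y$. The *type* of $X$ on a piece $H$ is $\mathrm{Th}^n(H;\bar P,Y,X)$. All formulas below are uniform in $Y$ and in the stalk under consideration, and their parameters do not depend on $Y$.

**Definition 7.1.** Let $A$ be a stalk with least vertex $v$, and let $a\in A$. The *digit* of $X$ at $a$ records:

- which of $a$ and the edges from $a$ to lower vertices belong to $X$;
- the types of $X$ on the pieces $H_u$, for the children $u$ of $a$ outside $A$.

There are finitely many possible digits at $a$. They are linearly ordered, and by 3.3 the digits of two sets can be compared by a formula. By 3.2, the type of $X$ on $H_v$ is determined by its digits along $A$ and its restriction to the boundary of $H_v$.

For each realized type we want to select one digit sequence. If $A$ is a ray, the digit sequences giving that type need not have a lexicographically least member. So we first pass to a closed subset.

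Let $A$ be a ray, and let $\beta$ be its branch. For $a\in A$, let $S(a)$ be the least tight set $S$ with $C(S)\cap\lceil a\rceil=\emptyset$. It is definable from $a$ by 2.4(2). Choose *marks* $m_0<m_1<\cdots$ in $A$, and put $S_j=S(m_j)$ and $C_j=C(S_j)$. We require $T_{m_{j+1}}\subseteq C_j$, so that the $C_j$ decrease and have empty intersection.

The sizes $|S_j|$ are nondecreasing, by tightness. Using 2.4(4) and passing to a subsequence, we make them constant if $\beta$ is thin and strictly increasing if $\beta$ is thick. The stalks are disjoint, so one parameter holds the marks of all stalks, and another tells which stalks are thick.

We use three kinds of pieces:

- $K_j$ is $\hat C_j$, with boundary $S_j$;
- for $j<j'$, $K_{j,j'}$ is $K_j-C_{j'}$, with boundary $S_j,S_{j'}$;
- $K_{*,j}$ is $H_v-C_j$, whose boundary consists of that of $H_v$ and $S_j$.

**Definition 7.2.** A *pattern* for $A$ is a sequence $j_0<j_1<\cdots$ together with a type for each of $K_{*,j_0},K_{j_0,j_1},K_{j_1,j_2},\dots$. A set *realizes* the pattern if it has these types.

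The graph $H_v$ is obtained by gluing these pieces consecutively along the sets $S_{j_i}$. So all sets that realize a given pattern have the same type on $H_v$.

**Lemma 7.3.** *The digit sequences of the sets that realize a given pattern form a closed set.*

**Proof.** All these sets agree on the boundary of $H_v$, and we consider only sets with this restriction.

Let $u\notin A$ be a child of a vertex of $A$. Only finitely many pieces $K$ of the pattern contain a vertex of $T_u$. Regard each such $H_u\cap K$ as a piece, with the boundary vertices it inherits from $H_u$ and from $K$. Refine the digits by adding the types of $X$ on these intersections. There are still finitely many refined digits at each vertex.

A sequence of refined digits belongs to some set whenever each of its initial segments does. To see this, choose the set separately on each $H_u$, from a witness for a long enough initial segment. The choices agree on the common boundaries.

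Each piece of the pattern misses $T_b$ for some $b\in A$. So it is the union of a finite graph and finitely many of the intersections above. By 3.2 its type depends on finitely many refined digits. Thus the refined digit sequences of the realizing sets form a closed subset of a product of finite sets. Its image under forgetting the refinement is compact, and hence closed. ♡

**Lemma 7.4.** *Suppose that $A$ is thin or that projective uniformization holds. To each type $t$ realized on $H_v$ one can assign a pattern $\mathfrak p(t)$, realized by some set of type $t$, so that the statement "$X$ realizes $\mathfrak p(t)$, where $t$ is its type on $H_v$" is expressible.*

**Proof.** *First case: $A$ is thin.* For each $j$ take the linkage from $S_j$ to $S_{j+1}$ with the least edge set. By 2.4(3) their union definably indexes every $S_j$ by $S_0$. With this indexing, the types on all the pieces $K_{j,j'}$ lie in one finite set, and by 3.3 they can be compared by a formula.

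By Ramsey's theorem, every $X$ realizes a pattern whose types are $s,e,e,e,\dots$ for some $s$ and $e$. Among the patterns of this form realized by sets of type $t$, consider the lexicographically least triple $(j_0,s,e)$. Formulas refer to this triple through a witnessing set and two marks.

Say that $K_{j,j'}$ *admits* $e$ if some set has type $e$ on it. Call $j$ *extendible* if it begins an infinite increasing sequence of indices all of whose consecutive pieces admit $e$. Then $j_0$ is extendible. Let $j_{i+1}$ be the least extendible $j>j_i$ such that $K_{j_i,j}$ admits $e$. The set of marks $m_{j_i}$ is definable, as the unique set obeying this recursion.

Let $\mathfrak p(t)$ consist of this sequence and the types $s,e,e,\dots$. Choose a set of the prescribed type on each piece. These sets agree on shared vertices, because the types record the boundaries and the same types occur consecutively in the witness. By 3.2 their union has type $t$.

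*Second case: $A$ is thick.* List each $S_j$ in increasing order, and code types by natural numbers. Take the least pair $(s,t')$ such that some set of type $t$ has type $s$ on $K_{*,0}$ and type $t'$ on $K_0$. Let $u_j=\mathrm{Th}^{n+1}(K_{j,j+1};\bar P,Y)$. This is the set of types realized on $K_{j,j+1}$.

Consider the following relation between $(t',\langle u_j\rangle)$ and $\langle\sigma_j\rangle$:

> $\sigma_j\in u_j$ for all $j$, and some countable piece with parameters, glued consecutively from pieces of types $\sigma_0,\sigma_1,\dots$, has type $t'$.

By 3.4(1) this relation is projective. It depends only on $n$ and the number of parameters. Let $g$ be a projective function that uniformizes it, defined from a real $r\subseteq\omega$. Let $\mathfrak p(t)$ consist of the sequence $0,1,2,\dots$, the type $s$, and the types $g(t',\langle u_j\rangle)$. By 3.2 this pattern is realized by a set of type $t$.

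It remains to express the pattern. Add as a parameter the set of marks $m_j$ with $j\in r$, on all thick stalks. Call a grid code *adequate* if every $S_j$ is linked to its set $N$. Adequacy is expressible, and adequate codes exist by 2.5 and 2.4(2).

Work with an adequate code. A linkage gives a definable injection of $S_j$ into $N$, and we can quantify over functions on $N$. So the relation "$x$ is the $i$-th element of $S_j$", between a vertex $x$, a number $i\in N$ and the mark $m_j$, is definable. In particular $|S_j|\in N$ is definable from $m_j$. As these sizes strictly increase, so is $j\in N$.

Next, the relation "the theory of $K_{j,j+1}$ with given parameters has code $z\in N$" is definable for each fixed depth. For depth $0$ this follows from the enumeration of the boundary. At the next depth, it says that $z$ codes the set of codes of the theories obtained by adding one set. The same holds for $K_0$.

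Thus $t'$, $\langle u_j\rangle$ and $r$ are definable in the copy of second-order arithmetic on $N$. There we can compute $g(t',\langle u_j\rangle)$ and compare it with the types of $X$. The outcome does not depend on the adequate code, so we may quantify the code existentially. ♡

**Theorem 7.5.** *A tame graph has definable Skolem functions if and only if it is very tame or projective uniformization holds.*

**Proof.** Suppose $G$ has a thick end and definable Skolem functions. By 2.5 and 3.4(2), every projective relation is definable on the subsets of a set $N\subseteq V$. A definable function uniformizing it is projective, by 3.4(1). So projective uniformization holds.

For the converse, assume that one of the two conditions holds. Let $A$ be a stalk with least vertex $v$, and let $t$ be a type realized on $H_v$.

If $A$ is a singleton, let $\delta(A,t)$ be the least digit of a set of type $t$. If $A$ is a ray, let $\delta(A,t)$ be the lexicographically least digit sequence of a set realizing $\mathfrak p(t)$. It exists by 7.3 and 7.4.

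Call $X$ *normal at $A$* if its digit sequence along $A$ is $\delta(A,t)$, where $t$ is its type on $H_v$. By 3.3 and 7.4, one formula expresses this for all stalks. Let $\psi(X,Y)$ say:

> $\varphi(X,Y,\bar P)$ holds, the type of $X$ on $G$ is least among the types of the solutions of $\varphi$, and $X$ is normal at every stalk.

*Existence.* We claim that every type $t$ realized on $H_v$ is realized by a set that is normal at all stalks contained in $T_v$. The proof is by induction on the well founded relation of hanging.

Take $X$ of type $t$ with digits $\delta(A,t)$. For each stalk hanging from $A$, with least vertex $u$, use the induction hypothesis to replace $X$ on $H_u$ by a set of the same type that is normal throughout $T_u$. These replacements change neither the boundaries nor the digits along $A$, and hence do not change the type on $H_v$. This proves the claim. Applied at the root, it shows that $\psi$ has a solution whenever $\varphi$ has one.

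*Uniqueness.* Two solutions of $\psi$ have the same type on $G$. If they have the same type on $H_v$, then by normality they have the same digits along $A$. So they agree on $A$ and on the edges going down from $A$. They also have the same types on the pieces $H_u$ of the stalks hanging from $A$. Every stalk is reached from the root in finitely many such steps, so the two solutions are equal. ♡

## 8. The Classification

**Corollary 8.1.** *Suppose that there is a proper class of Woodin cardinals, or that $G$ has no thick end. Then the following are equivalent:*

*1. $G$ has a definable choice function.*

*2. $G$ has a definable well ordering.*

*3. $G$ has definable Skolem functions.*

*4. $G$ is tame.*

*In general, $(1)\Rightarrow(2)$ fails in $L$. After the Levy collapse of a Mahlo cardinal over $L$, conditions 1, 2 and 4 are equivalent, while 3 holds exactly for the very tame graphs.*

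**Proof.** Combine Theorems A–D with the remarks after Definition 3. ♡

For homogeneous graphs, choice does not depend on set theory.

**Corollary 8.2.** *Let $G$ be locally finite and vertex-transitive, for example a Cayley graph of a finitely generated group. Then $G$ has a definable choice function if and only if it has a definable well ordering, if and only if it has at most two ends.*

**Proof.** The degrees are bounded, so $G$ is tame if it has at most two ends. Otherwise some finite $S$ leaves at least three infinite components. Move $S$ by an automorphism far into one of them. The image leaves at least two infinite components inside that one. Iterating this gives continuum many ends whose tight sets have size at most $|S|$. Now apply 5.1. ♡

We do not know whether $\Delta$ has definable Skolem functions in $L$, nor whether the consistency of the conclusion of 5.9 requires a large cardinal.

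## Appendix

**Proof of Lemma 2.4.** We use repeatedly that $C(Z)\cap S=\emptyset$ implies $C(Z)\subseteq C(S)$.

(1) Take $S$ of least size with $C(S)\cap F=\emptyset$. It is tight by the remark just made. For any finite $S$, the set $Z$ of neighbours of $C(S)$ satisfies $Z\subseteq S$ and $C(Z)=C(S)$. So $Z=S$ if $S$ is tight.

(2) Let $S$ be tight, and let $D$ be of either kind. Suppose a finite set $Z$ separates $S$ from $D$. If $C(Z)$ met $S$, it would contain a path from $S$ to $D$. For the first kind of $D$ this is clear. For the second, follow a path in $C(Z)$ from $S$ to a tail of $\beta$ in $C(D)$. So $C(Z)\cap S=\emptyset$, and $|Z|\ge|S|$. Menger's theorem now gives the linkage. Each $T_b$ is a set of the first kind.

Conversely, suppose $S$ is linked to every $T_b$, and $C(Z)\cap S=\emptyset$. Choose $b$ with $T_b\subseteq C(Z)$. Each path of a linkage from $S$ to $T_b$ meets $Z$, so $|Z|\ge|S|$.

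(3) Write $C_j=C(S_j)$. By (1), $S_{j'}\subseteq C_j\cup S_j$ for $j<j'$, and a vertex of $S_j\cap S_{j'}$ lies in all the intermediate sets. The $j$-th linkage lies in $(C_j\cup S_j)\setminus C_{j+1}$. So a vertex common to the $j$-th linkage and a later one, the $j'$-th, lies in $S_{j+1},\dots,S_{j'}$. It ends a path of the former linkage and begins a path of the latter. The linkages therefore concatenate as stated.

(4) Given $k$ disjoint rays in the end, take a tight $S$ such that $C(S)$ misses their first vertices. Each ray meets $S$, so $|S|\ge k$. Hence a thick end has tight sets of unbounded size.

Conversely, suppose the sizes are unbounded. Choose the $S_j$ as in (3), with $C_j\subseteq T_{a_j}$ for vertices $a_0<a_1<\cdots$ of $\beta$. By tightness $|S_j|\to\infty$, so (3) gives infinitely many disjoint paths. An infinite one has a tail in every $C_j$, and so belongs to the end. A finite one stops at a vertex that lies in almost all $S_j$, and such a vertex has a neighbour in every $C(Z)$.

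If infinitely many of the paths are infinite, we are done. Otherwise there are infinitely many vertices with a neighbour in every $C(Z)$. Build infinitely many disjoint rays in the end by extending them in turn. At each step, join the last vertex of a path to an unused vertex of this kind through $C(Z)$, where $Z$ consists of that vertex and all vertices used so far. ♡
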